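\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\bull}{bull}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\cp}[2]{\langle #1\mid #2\rangle}
\newcommand{\clm}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\par\noindent}
\newcommand{\cse}[2]{\medskip\noindent{\bf Case #1:} {\em #2}\par\noindent}

\title{The Growth of Clique-Width in\\ $H$-free Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Brandst\"adt, Dabrowski, Huang and Paulusma decided, for all but two graphs~$H$, whether $H$-free chordal graphs have bounded clique-width. We determine, for every graph~$H$, the order of magnitude of the largest clique-width of an $H$-free chordal graph on at most~$n$ vertices. It is bounded in the cases that they found, it is $\Theta(\sqrt n)$ for exactly nine graphs~$H$, including their two exceptions, and it is $\Theta(n)$ for every other~$H$. The main step is an $O(\sqrt n)$ upper bound for five classes, each defined by a forbidden graph on six vertices.
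\end{abstract}

\section{Introduction}

Many hard problems can be solved efficiently on graphs of bounded clique-width~\cite{CMR}. This has led to a long series of results on which hereditary classes have bounded clique-width; see the survey of Dabrowski, Johnson and Paulusma~\cite{DJP}. Such results put all unbounded classes on the same footing, although the clique-width may grow much more slowly in one than in another. In this paper we determine the rate of growth for all classes of chordal graphs defined by one further forbidden induced subgraph.

\subsection{Notation}

We write $H\ssi G$ if~$H$ is an induced subgraph of~$G$, and call~$G$ {\em $H$-free} otherwise. Disjoint union and complement are written $G+H$ and~$\overline G$. The path and the complete graph on~$r$ vertices are~$P_r$ and~$K_r$. A graph is {\em chordal} if all its induced cycles are triangles, and {\em split} if its vertices can be partitioned into a clique and an independent set.

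The graph $T(p,q,r,s)$ consists of two non-adjacent vertices $u,v$ and a clique with~$p$ vertices adjacent to both, $q$ adjacent only to~$u$, $r$ adjacent only to~$v$ and~$s$ adjacent to neither. The {\em claw}, {\em dart}, {\em cricket} and {\em bull} are $T(1,0,0,1)$, $T(1,0,1,1)$, $T(1,0,0,2)$ and $T(0,1,1,1)$. The {\em chair} $S_{1,1,2}$ is the claw with one edge subdivided. We put
\begin{gather*}
F_1=T(0,1,1,2),\qquad F_2=T(0,1,2,1),\qquad F_3=T(1,0,1,2),\\
W=T(1,1,1,1)=\overline{\bull+P_1}.
\end{gather*}
The graph~$Q$ consists of a triangle~$abc$ and independent vertices $u,v,z$ with neighbourhoods $\{a\}$, $\{b\}$ and $\{a,c\}$, respectively. Finally, $f_H(n)$ is the largest clique-width of an $H$-free chordal graph on at most~$n$ vertices.

\subsection{Research Goal and Motivation}

Our goal is to find the order of~$f_H$ for every~$H$. There are two reasons for doing so.

\medskip\noindent{\em 1. Finish the classification of the bounded cases.}

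\noindent
Brandst\"adt, Dabrowski, Huang and Paulusma~\cite{BDHP} decided whether~$f_H$ is bounded for every $H\notin\{F_1,F_2\}$. These two cases form Open Problem~4.9 of~\cite{DJP}. Split graphs cannot settle them, because $F_1$-free and $F_2$-free split graphs have bounded clique-width~\cite{BDHPs}.

\medskip\noindent{\em 2. Distinguish between the unbounded cases.}

\noindent
Golumbic and Rotics~\cite{GR} constructed unit interval graphs of clique-width $\Omega(\sqrt n)$, while the general upper bound is~$n$. The gap matters: an algorithm that is single-exponential in the number of labels takes subexponential time when given an expression with $O(\sqrt n)$ labels.

\subsection{Our Results}

\begin{theorem}\label{t-main}
Let~$H$ be a graph.
\begin{enumerate}[(i)]
\item If~$H$ is complete, or is an induced subgraph of the bull, $P_1+P_4$, $\overline{P_1+P_4}$, $\overline{K_{1,3}+2P_1}$, $P_1+\overline{P_1+P_3}$, $P_1+\overline{2P_1+P_2}$ or $\overline{S_{1,1,2}}$, then $f_H(n)=O(1)$.
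\item If~$H$ is the claw, chair, dart, cricket, $F_1$, $F_2$, $F_3$, $Q$ or~$W$, then $f_H(n)=\Theta(\sqrt n)$.
\item In all other cases $f_H(n)=\Theta(n)$.
\end{enumerate}
\end{theorem}

Part~(i) is the list of bounded cases in~\cite{BDHP}. The lower bound in~(ii) follows from~\cite{GR} unless $H\in\{F_1,F_2\}$. We prove the rest. Section~\ref{s-pre} contains the tools, Section~\ref{s-upper} the upper bounds, and Section~\ref{s-class} the lower bounds and the classification. Section~\ref{s-con} lists some open questions.

\section{Preliminaries}\label{s-pre}

A vertex {\em sees} its neighbours and {\em misses} its non-neighbours. It is {\em complete} to a set if it sees all of it, {\em anti-complete} if it misses all of it, and it {\em splits} the set otherwise. A family of sets is {\em laminar} if any two members are nested or disjoint. A {\em hierarchy} is a rooted binary tree of sets in which each inner node is the union of its children. Every laminar family of non-empty subsets of a set~$Z$ extends to a laminar hierarchy with root~$Z$ and singleton leaves.

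Let~$K$ be a clique in a chordal graph $G=(V,E)$. We call the vertices of~$K$ {\em columns} and the other vertices {\em rows}. By a {\em component} we mean a component of $G-K$. A row~$v$ has {\em trace} $t(v)=N(v)\cap K$ and {\em co-trace} $c(v)=K\setminus t(v)$. Rows are compared by inclusion of their traces. For a set~$U$ of rows, let
\[
I(U)=\bigcap_{v\in U}c(v),\qquad M(U)=\bigcup_{v\in U}c(v),\qquad Z(U)=M(U)\setminus I(U).
\]
An edge~$xy$ between rows with $t(x)\subseteq t(y)$ has {\em difference} $\Delta(x,y)=t(y)\setminus t(x)$. We use the following standard facts without further reference.

\begin{lemma}\label{l-chordal}
Let~$D$ be a connected set of rows.
\begin{enumerate}[(i)]
\item Some row of~$D$, called a {\em top}, has a trace containing all traces in~$D$. In particular, adjacent rows are comparable, and a row adjacent to two incomparable rows is above both.
\item If both ends of an induced path of rows see a column~$k$, then so does the whole path. Hence traces increase along induced paths in~$D$ to a top, the rows of~$D$ complete to a given set of columns form a connected set, and if a row misses~$k$, then its neighbours that see~$k$ form a clique.
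\end{enumerate}
\end{lemma}

\begin{proof}
In a chordal graph, a vertex outside an induced path that sees both its ends sees all of it. This gives~(ii). For~(i), take $d\in D$ with maximal trace, and suppose that~$d$ misses a column $k\in N(D)$. On a shortest path from~$d$ to~$k$ through~$D$, the predecessor of~$k$ sees~$k$ and all of~$t(d)$, a contradiction.\qed
\end{proof}

We display a copy of $F_1$, $F_2$, $F_3$ or~$W$ as $\cp{a,b,c,d}{u,v}$, with the clique first. We display a copy of~$Q$ as $\cp{a,b,c}{u,v,z}$, in the order used in its definition.

\subsection{Clique-width}

The {\em clique-width} $\cw(G)$ is the least number of labels with which~$G$ can be built from labelled single vertices by taking disjoint unions, adding all edges between two label classes and renaming labels. The {\em rank} $\rho(X)$ of $X\subseteq V$, or of the cut $(X,V\setminus X)$, is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between~$X$ and $V\setminus X$. Both $\rho(X\cup Y)$ and $\rho(X\cap Y)$ are at most $\rho(X)+\rho(Y)$. If two graphs are glued along a clique, then two cuts that agree on the clique combine to a cut whose rank is at most the sum of their ranks plus one.

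\begin{lemma}[\cite{OS}]\label{l-os}
There is a laminar hierarchy with root~$V$ and singleton leaves whose nodes have rank at most $\cw(G)$. In particular, if $|V|\ge2$, then $\rho(X)\le\cw(G)$ for some~$X$ with $|V|/3\le|X|\le2|V|/3$.
\end{lemma}

An ordering of~$V$ is {\em $k$-narrow} if all its initial segments have rank at most~$k$. The general conversion of rank into labels is exponential, which we cannot afford. The next lemma avoids this loss by the sample compression argument of Littlestone and Warmuth~\cite{LW}. For related bounds on numbers of neighbourhoods, see~\cite{DMMPT}.

\begin{lemma}\label{l-convert}
If every $n$-vertex graph in a hereditary class has a $C\sqrt n$-narrow ordering, then these graphs have clique-width $O(\sqrt n)$.
\end{lemma}

\begin{proof}
Let $g(m)$ be the largest size of a set~$Y$, in a graph of the class, whose vertices have distinct neighbourhoods in a disjoint set~$X$ with $|X|\le m$. We first show that $g(m)=O(m)$.

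Take extremal $X,Y$ with~$m$ large. Sample $s=\lceil m^{3/2}\rceil$ vertices of~$Y$ uniformly and independently, and put $r=\lceil C\sqrt{2s}\rceil$ and $\eta=m^{-1/4}$. Consider a partition $X=X_1\cup X_2$ with $|X_i|\le\lceil m/2\rceil$ and two sets $J_1,J_2$ of at most~$r$ sample positions. Say that $y\in Y$ is {\em covered} if, for some~$i$, its adjacency vector on~$X_i$ is spanned by those of the vertices sampled at~$J_i$. By cutting a narrow ordering of the graph induced by~$X$ and the sample, we find a choice that covers the whole sample. The probability that some choice covers the whole sample but fewer than $(1-\eta)|Y|$ vertices is at most $2^m(s+1)^{2r}e^{-\eta(s-2r)}<1$. So some choice covers at least $(1-\eta)|Y|$ vertices. A vector in a space of dimension at most~$r$ is determined by~$r$ fixed coordinates, and hence
\[
(1-m^{-1/4})\,g(m)\le 2g(m'),\qquad\text{where } m'=\lceil m/2\rceil+r=m/2+O(m^{3/4}).
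\]
Thus $g(m)/m\le(1+O(m^{-1/4}))\,g(m')/m'$, and iterating gives $g(m)=O(m)$.

It follows that the vertices of a set of rank $k\ge1$ have at most $g(k)=O(k)$ neighbourhoods outside it. Now build the graph along a narrow ordering. Use one label for each neighbourhood in the part not yet built and one for the new vertex.\qed
\end{proof}

\subsection{Known Results}

Besides Theorem~\ref{t-main}(i), we need the following four results. The {\em paw} is $\overline{P_1+P_3}$, and a {\em complete split graph} is a clique that is complete to an independent set.

\begin{lemma}[\cite{BDHP}]\label{l-paw}
A connected paw-free chordal graph with a triangle is a complete split graph.
\end{lemma}

\begin{lemma}[\cite{BDHPs}]\label{l-split}
The clique-width of $F_3$-free split graphs is bounded.
\end{lemma}

\begin{lemma}[\cite{GR}]\label{l-gr}
For every~$m$ there is a unit interval graph, and hence a claw-free chordal graph, with~$m^2$ vertices and clique-width $\Omega(m)$.
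\end{lemma}

\begin{lemma}[\cite{DOOV}]\label{l-ramsey}
For every~$m$, a $0/1$ matrix with sufficiently many distinct rows contains, up to permuting rows and columns, an $m\times m$ identity matrix, the complement of one, or a triangular matrix of ones.
\end{lemma}

\section{Classes of Clique-width $O(\sqrt n)$}\label{s-upper}

\begin{theorem}\label{t-upper}
If $H\in\{F_1,F_2,F_3,Q,W\}$, then $f_H(n)=O(\sqrt n)$.
\end{theorem}

The five cases share one plan. We take a minimal counterexample and a central clique~$K$, and observe that~$K$ cannot lie on the smaller side of a cut of rank $O(\sqrt n)$. We then use the absence of~$H$ to construct such a cut. The first step is a counting version of the tangles of Robertson and Seymour~\cite{RS}.

\subsection{A Minimal Counterexample}

Let~$C$ be a large constant. By Lemma~\ref{l-convert}, it suffices to obtain a contradiction from a smallest $H$-free chordal graph~$G$, say on~$n$ vertices, that has no $C\sqrt n$-narrow ordering. Clearly $\sqrt n>C$. If $0<|X|\le n/2$, then concatenating narrow orderings of~$G[X]$ and $G-X$ shows that $\rho(X)+C\sqrt{n-|X|}>C\sqrt n$. Hence, for all $X\subseteq V$,
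\begin{equation}\label{e-exp}
\min\{|X|,n-|X|\}\le 2\rho(X)\sqrt n/C.
\end{equation}
In this section the constants hidden by $O(\cdot)$ do not depend on~$C$. Only finitely many occur, and~$C$ is chosen large in terms of them.

A set is {\em cheap} if it has rank $O(\sqrt n)$. A cheap set is {\em light} if it has at most~$n/2$ vertices, and {\em heavy} otherwise. By~\eqref{e-exp}, light sets have $O(n/C)$ vertices, so a union of~$O(1)$ light sets is light. Also, a cut of rank~$O(1)$ has a side with at most~$\sqrt n$ vertices.

Choose a maximal clique~$K$ for which the non-increasing sequence of component sizes is lexicographically least. By maximality, $I(D)\neq\emptyset$ for every component~$D$. The {\em opposite} of~$D$ is the component~$D'$ of $G-N(D)$ that contains~$I(D)$. We have $|D'|\ge|D|$, since otherwise a maximal clique containing~$N(D)$ and a top of~$D$ would be a better choice than~$K$. In particular, $|D|\le n/2$.

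A set $Z\subseteq K$ is {\em small} if it lies in a light set, and {\em separable} if $Z=X\cap K$ for a cheap set~$X$.

\begin{lemma}\label{l-small}
The following statements hold.
\begin{enumerate}[(a)]
\item $K$ is not small.
\item If~$X$ is cheap, then $X\cap K$ is small if and only if~$X$ is light.
\item If all nodes of a hierarchy are separable and its leaves are small, then its root is small. In particular, a set of columns that no row splits is small.
\item If~$D$ is a component, then every $X\subseteq D\cup N(D)$ of rank~$O(1)$ is light.
\item Let $\emptyset=X_0,X_1,\ldots,X_m=V$ be cheap. If a component~$D$ has~$O(1)$ traces on each $X_{i+1}\setminus X_i$, then~$D$ lies in a light set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $X\supseteq K$ is light, then some union of components of $G-X$ has between~$n/4$ and~$3n/4$ vertices. It is cheap, contrary to~\eqref{e-exp}.

(b) If~$X$ is heavy, then $K\setminus X$ is small, so $X\cap K$ is not.

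(c) Work upwards from the leaves. By~(b), the cheap set belonging to each node is itself light, so the constants do not accumulate.

(d) Otherwise $|D|\le|D'|\le|V\setminus X|\le\sqrt n$, so there are at most~$2\sqrt n$ rows. Then every subset of~$K$ is separable, contrary to~(a) and~(c).

(e) Choose~$i$ with~$X_i$ light and~$X_{i+1}$ heavy, and let $X=X_{i+1}\setminus X_i$. Both $V\setminus X$ and $D\cap X$ are light.\qed
\end{proof}

In each case we will show that~$K$ is small. In doing so we may {\em discard}, that is, delete, $O(1)$ light sets, since this changes all ranks by $O(\sqrt n)$. Discarded vertices may still be used to exhibit a copy of~$H$.

\subsection{The Case $H=F_1$}

Here the co-traces are almost laminar, and we cut along the resulting hierarchy. In this case and the next, components are cut at a level with few vertices, as in Baker's technique~\cite{Ba}.

Two incomparable rows miss at most one common column. If they both miss~$a$, we say that they {\em cross at~$a$}. Then every row~$z$ non-adjacent to both of them, say~$u$ and~$v$, misses~$a$, or all of $c(u)\setminus\{a\}$, or all of $c(v)\setminus\{a\}$. Otherwise we obtain $\cp{a,b,b',z}{u,v}$ with $b\in c(u)$ and $b'\in c(v)$.

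\clm{1}{For some set~$P$ of at most six columns, the sets $c'(v)=c(v)\setminus P$ form a laminar family.}
We may assume that two rows cross. Take $a,b,b'$ as above, and one column of~$I(D)$ for the component~$D$ of each of the two rows. This set~$P_0$ meets every co-trace.

If~$P_0$ does not suffice, then some rows $u,v$ with co-traces of size at least three cross, at a column~$a$ say. Every co-trace~$c(z)$ avoiding~$a$ lies in~$c(u)$ or~$c(v)$. Otherwise~$z$ is incomparable with both rows and, by the observation above, misses two columns in common with one of them.

Let $P=P_0\cup\{a\}$. If~$P$ does not suffice, then some $u',v'$ with co-traces of size at least three cross at $a'\ne a$. By symmetry, $a\notin c(u')$ and $c(u')\subseteq c(u)$. Then $a'\notin c(v)$, so the same argument gives $c(v)\subseteq c(v')$. Now~$u$ and~$v'$ both miss~$a$ and~$a'$, so they are comparable. This makes $u,v$ or $u',v'$ comparable, a contradiction.

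\medskip
Discard~$P$ and extend the non-empty sets~$c'(v)$ to a laminar hierarchy on $K\setminus P$.

\clm{2}{For every node~$L$ there is a node $B\supseteq L$ such that the rows with $L\subseteq c'\subseteq B$ have $O(\sqrt n)$ traces, and the adjacency matrix between the rows with $c'\subseteq B$ and those with $c'\supsetneq B$ has rank $O(\sqrt n)$.}
Let $B_1\subsetneq B_2\subsetneq\cdots$ be the sets~$c'(v)$ containing~$L$. If there are fewer than~$4\sqrt n$, take $B=K\setminus P$. Otherwise choose $i\le3\sqrt n$ such that at most~$\sqrt n$ rows have $c'\in\{B_{i+1},B_{i+2}\}$, and take $B=B_i$. Choose a row~$w$ with $c'(w)=B_{i+2}$, distinct $k,k'\in B_{i+2}\setminus B_i$ and $k''\in B_{i+3}\setminus B_{i+2}$.

It suffices to consider edges~$xy$ with $c'(y)\subseteq B_i$ and $c'(x)\supseteq B_{i+3}$. If~$w$ misses~$y$, then it misses~$x$ by chordality, giving $\cp{y,k,k',k''}{x,w}$. So the ends~$y$ all see~$w$, and they form a clique~$Y$. Let~$a$ be a column anti-complete to its component. No~$x$ sees $y\in Y$ and misses two vertices $y',y''\in Y$, because of $\cp{y,y',y'',k}{x,a}$. No two rows $x,x'$ are incomparable on~$Y$, because of $\cp{y,y',k,k'}{x,x'}$. So the rows~$x$ have at most three neighbourhoods in~$Y$, which proves the claim.

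\medskip
We now show that every node~$Z$ is separable, so that~$K$ is small. Let~$B$ be given by Claim~2 for~$Z$, and let~$J$ be the set of rows with $c'=\emptyset$. A row outside~$J$ is {\em inner} if $c'\subseteq Z$ and {\em outer} if $c'\cap Z=\emptyset$. Only inner rows split~$Z$. A {\em piece} is a component of $G-K-J$. A piece with an inner row has an inner top and no outer row.

\cse{1}{No two outer rows have disjoint sets~$c'$.}
If there are outer rows, let~$L$ be the least of their sets~$c'$ and let~$B'$ be given by Claim~2 for~$L$. Let~$X$ consist of $Z\cup J$, the rows with $c'\subseteq B'$ in pieces with an outer top, and the rows with $c'\subseteq B$ in the other pieces. The rows in~$X$ have $O(\sqrt n)$ traces outside~$Z$, the other rows do not split~$Z$, and Claim~2 covers all edges between the two. So~$X$ is cheap.

\cse{2}{Some outer rows $u,v$ have disjoint sets~$c'$.}
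Let~$X$ consist of~$Z$ and the rows with $c'\subseteq B$ in pieces with an inner top. Only the edges from these rows to~$J$ need attention. If $y\in J$ has a neighbour in such a piece, then it has an inner neighbour~$x_0$, by Lemma~\ref{l-chordal}(ii). It therefore sees~$u$ or~$v$, as otherwise we get $\cp{b,b',y,x_0}{u,v}$ with $b\in c'(u)$ and $b'\in c'(v)$.

No row $x\in X$ splits the clique $N(u)\cap J$. Otherwise we get $\cp{y,y',u,k}{x,a}$, where $k\in c'(x)\cap Z$ and~$a$ is a column anti-complete to the component of~$x$. The same holds for $N(v)\cap J$. So~$X$ is cheap.\qed

\subsection{The Case $H=F_2$}

Two incomparable co-traces that meet now differ by exchanging one column. So intersecting co-traces of different sizes are nested. A family of equal-sized sets, any two of which differ by one exchange, has the form $\{A\cup\{a\}:a\in P\}$ or $\{A\cup P\setminus\{a\}:a\in P\}$ with $A\cap P=\emptyset$. We call it a {\em flower} of type~I or~II, respectively.

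\clm{1}{Let~$D$ be a connected set of rows and $P\subseteq K$. No row $x\in D$ that misses two columns $k,k'\in P$ splits the set of rows of~$D$ complete to~$P$.}
That set is connected, so otherwise~$x$ splits an edge~$yz$ in it. For $w\in I(D)$ we get $\cp{y,z,k,k'}{x,w}$.

\clm{2}{Let~$Y$ be the set of rows complete to $P\subseteq K$, and let~$\Pi$ be a set of rows with at least four traces on~$P$.
\begin{enumerate}[(I)]
\item Suppose that each row of~$\Pi$ misses exactly one column of~$P$. Then every $y\in Y$ that splits~$\Pi$ is {\em $a$-partial} for some $a\in P$, meaning that all its neighbours in~$\Pi$ miss~$a$. Such a row sees all rows of~$Y$ complete to~$\Pi$, and its other neighbours in~$Y$ are $a$-partial.
\item If each row of~$\Pi$ sees exactly one column of~$P$, then no $y\in Y$ splits~$\Pi$.
\end{enumerate}}
Let $x,x',x''\in\Pi$ correspond to distinct columns $a,a',a''$. In~(I), if~$y$ sees $x,x''$ and misses~$x'$, we get $\cp{y,a,a',x''}{x,x'}$. So a row~$y$ with neighbours corresponding to two columns is complete to~$\Pi$. Now let~$y$ be $a$-partial with neighbour~$x$. The neighbours of~$x$ in~$Y$ form a clique. If a neighbour $z\in Y$ of~$y$ is not complete to~$\Pi$, choose~$x'$ missed by~$y$ and~$z$. Then~$z$ sees~$x$, because of $\cp{y,z,a,a'}{x,x'}$. In~(II), if~$y$ sees~$x$ and misses~$x'$, we get $\cp{y,a,a',a''}{x,x'}$.

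\clm{3}{Every co-trace~$Z$ is separable.}
We may assume that $|Z|\ge3$. The co-traces of size~$|Z|$ that meet~$Z$ then meet each other. If~$Z$ is the only one, put $B=Z$. Otherwise they form a flower, and we put $B=A$ for type~I and $B=A\cup P$ for type~II. Then~$B$ differs from~$Z$ in at most one column, and every co-trace is nested with~$B$ or disjoint from it. We show that~$B$ is separable.

Call a component {\em relevant} if it has a row with $c\subsetneq B$. Only such rows split~$B$, and all co-traces in a relevant component are nested with~$B$. Sort the rows with $c\supsetneq B$ into levels $1,2,\ldots$, one for each size of co-trace that occurs, and put those with $c\subseteq B$ in level~$0$. Co-traces in different levels are nested. A positive level is {\em wide} if it has at least four co-traces, which then form a flower.

Suppose that a relevant component~$D$ meets a wide level~$\Pi$ with flower $(A,P)$. Let~$T$ be the set of rows of~$D$ with $c\subseteq A$ that do not split~$\Pi$. An $a$-partial row $y\in D$ has $c(y)=A$, since $k\in A\setminus c(y)$ would give $\cp{y,a,a',k}{x,x'}$. So~$T$ contains all rows of~$D$ that split~$B$, including the tops. By Claim~2, the first vertex of~$T$ on an induced path from~$\Pi$ to a top is complete to~$\Pi$. Hence $\Pi\subseteq D$. By Claims~1 and~2, $T$ has rank at most two in~$G[D]$.

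Choose $i\le2\sqrt n+2$ such that levels $i+1$ and $i+2$, which may be empty, contain at most~$\sqrt n$ rows. Form~$X$ from~$B$ as follows. If a relevant component meets a wide level of index at most~$i$, add its set~$T$ for the first such level. There are at most~$i$ of these components. From every other relevant component add all rows of level at most~$i$. The rows in~$X$ have $O(\sqrt n)$ traces outside~$B$, and no other row splits~$B$.

It remains to consider edges~$xy$ with~$y$ in level at most~$i$ and~$x$ in level at least $i+3$. Fix~$w$ in level $i+1$. It sees~$x$ or~$y$, since otherwise $k,k'\in c(x)\setminus c(w)$ and $k''\in c(w)\setminus c(y)$ give $\cp{y,k,k',k''}{x,w}$. So these edges lie in one component, and they have rank at most one by Claim~1 with $P=t(w)$. Thus~$X$ is cheap, which proves the claim.

\medskip
Let~$Z$ be a set of least size, among~$K$ and the co-traces, that is not small. Then $K\setminus Z$ is small. A co-trace that is not small contains all but at most one column of~$Z$, and a small one that meets~$Z$ lies in~$Z$.

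Consider the maximal small co-traces inside~$Z$, and suppose that one of them, $c(u)$, has two elements $k,k'$. If two others, $c(v)$ and~$c(z)$, were disjoint from it, then $b\in c(v)\setminus c(z)$ would give $\cp{b,k,k',z}{u,v}$. So all but at most one of the others have a single element outside~$c(u)$.

By Claim~3 we may therefore discard a light set so that a set~$P$ of columns remains, on which every splitting row misses exactly one column or sees exactly one column. Let~$\Pi$ and~$\Pi'$ be the sets of these two kinds of row. After discarding at most six more columns, each is empty or has at least four traces. Let~$Y$ and~$R$ be the sets of rows complete and anti-complete to~$P$.

No $x\in\Pi$ has a neighbour $z\in\Pi'\cup R$. Otherwise take $w\in\Pi$ missing a column $a'\in\Delta(z,x)$, and two more columns $k,k'\in\Delta(z,x)$. Then~$w$ misses~$x$, hence also~$z$, and we get $\cp{x,a',k,k'}{z,w}$.

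If all splitting rows of a component correspond to one column, assign the component to that column. By Claim~2, applied along paths to a top, every other component with a splitting row contains all of~$\Pi$ or all of~$\Pi'$. So there are at most two of these. In them, assign to~$a$ the rows of~$\Pi$ missing~$a$, the $a$-partial rows, and the components of $G[\Pi'\cup R]$ that see~$a$. By Claims~1 and~2, any subset of~$P$, together with the rows assigned to it, has rank~$O(1)$ in the remaining graph. So~$P$ is small, and hence so is~$K$.\qed

\subsection{Extending a Cut}

The other three classes contain the unit interval graphs, in which a cut may have to be continued through a long sequence of cliques. The next lemma does this.

\begin{lemma}\label{l-strip}
Let $H\in\{F_3,Q,W\}$, and let $A,B,U\subseteq V$ be disjoint, with $A\cup B$ a clique. Suppose that
\begin{enumerate}[(S1)]
\item every vertex of~$U$ with a neighbour in~$B$ is complete to~$A$, and
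\item some further vertex~$q$ is complete to $A\cup B$ and anti-complete to~$U$, and if $H=Q$, then~$q$ has a neighbour~$r$ anti-complete to $A\cup U$.
\end{enumerate}
Then $G[A\cup B\cup U]$ has a cut of rank $O(\sqrt n)$ separating~$A$ from~$B$. If $H=W$, it suffices that no vertex of~$U$ with a neighbour in~$B$ splits~$A$, and that each component of~$G[U]$ is anti-complete to some vertex~$q$ complete to~$A$.
\end{lemma}

\begin{proof}
Put the components of~$G[U]$ that have no vertex splitting~$A$ on the side of~$B$. Of the others, put those with no neighbour in~$B$ on the side of~$A$. This costs rank at most one, and we remove these components from~$U$.

Let~$Y$ be the set of vertices of~$U$ with a neighbour in~$B$. If~$Y$ has at most five traces on~$B$, put~$U$ on the side of~$A$ and stop. Otherwise we will delete at most two vertices and find a clique $Y'\subseteq Y$ such that $Y\setminus Y'$ has at most one trace on~$B$ and $(Y',A,U\setminus Y')$ satisfies the hypotheses. Adding~$B$ to the side of~$Y'$ in a cut for this triple costs rank~$O(1)$. If $|Y'|\le\sqrt n$, we instead stop by putting~$U$ on the side of~$A$. There are then at most $\sqrt n+1$ rounds, and the lemma follows. The new vertex~$q$ is always some $b\in B$ whose neighbourhood in~$U$ is~$Y'$.

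\medskip\noindent{\em Suppose that $H=Q$.}
If $u\in U$ sees $a\in A$ and misses $a'\in A$, then it sees every $y\in U$ complete to~$A$, because of $\cp{a,q,a'}{u,r,y}$. So the vertices of~$U$ complete to~$A$ form a clique, which is complete to all vertices of~$U$ that split~$A$. Take $Y'=Y$. Its traces are nested, so~$b$ exists, and the old~$q$ serves as the new~$r$.

\medskip\noindent{\em Suppose that $H=W$.}
For a component~$D$ of~$G[U]$, let~$Y_D$ be its set of vertices complete to~$A$. This set is connected and contains the tops. Some $x\in D$ that sees $s\in A$ and misses $k\in A$ has a neighbour in~$Y_D$. No such~$x$ splits an edge~$yz$ of~$Y_D$, because of $\cp{s,k,y,z}{x,q}$. Hence~$x$ is complete to~$Y_D$, and~$Y_D$ is a clique.

If some vertex of $D\cap Y$ is anti-complete to~$A$, then some such vertex~$v$, seeing $b\in B$ say, has a neighbour $y\in Y_D$. This gives $\cp{y,s,b,k}{x,v}$. So $D\cap Y\subseteq Y_D$. If $y\in Y_D$ sees $b\in B$ and $y'\in Y\setminus D$ does not, we get $\cp{s,y,k,b}{x,y'}$. As~$Y$ has several traces, it follows that $U=D$. Take $Y'=Y$. We have seen that no vertex of $U\setminus Y$ with a neighbour in~$A$ splits~$Y$.

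\medskip\noindent{\em Suppose that $H=F_3$.}
Let $u\in U$ see $a\in A$ and miss $a'\in A$. Its neighbours in~$Y$ form a clique. Any two non-neighbours $y,y'\in Y$ of~$u$ are non-adjacent, because of $\cp{a,a',y,y'}{u,q}$. They have the same trace, because of $\cp{a,a',b,y'}{u,y}$ with $b\in t(y')\setminus t(y)$. As~$Y$ has at least six traces, $G[U]$ is connected and~$Y$ contains a triangle.

For each $a\in A$ the set $N(a)\cap U$ is connected. It is paw-free, since a paw would form an~$F_3$ with~$a$ and~$q$. By Lemma~\ref{l-paw} it induces a complete split graph, and hence so does~$Y$. Delete the neighbour of~$u$ in the independent part of~$Y$, if there is one. The traces of~$Y$ now form a chain, and non-adjacent vertices of~$Y$ have the least trace. Let~$Y'$ consist of the vertices of~$Y$ with a larger trace. Choose~$b_0\in B$ in the least trace, and~$b$ in the second least trace but not in the least.

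A vertex of $U\setminus Y$ with a neighbour in~$A$ misses at most one vertex of~$Y'$. If two such vertices $v,v'$ missed different vertices $y,y'$, then a third vertex $y''\in Y'$ would give $\cp{y'',y',b,b_0}{v',v}$. So deleting one more vertex yields~(S1).\qed
\end{proof}

\subsection{The Case $H=W$}

Fix a column~$p$. For each row~$v$, take whichever of $t(v),c(v)$ avoids~$p$. As~$G$ is $W$-free, these sets form a laminar family. Extend it to a hierarchy on $K\setminus\{p\}$, and let~$Z$ be a node. No row splits both~$Z$ and $K\setminus Z$.

Put the components with no row splitting $K\setminus Z$ on the side of~$Z$. Of the rest, put those with no row splitting~$Z$ on the other side. The top of each remaining component~$D$ is complete to exactly one of the two sets. Apply Lemma~\ref{l-strip} once to each of the two kinds of component, with that set as~$A$, the other as~$B$, and $q\in I(D)$. Combining the cuts shows that~$Z$ is separable. So~$K$ is small.\qed

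\subsection{The Case $H=F_3$}

With respect to any clique, we now have the following property.
\begin{itemize}
\item[$(*)$] Non-adjacent rows with different, intersecting traces miss at most one common column.
\end{itemize}
Call a component {\em long} if it contains a clique $x_1,\ldots,x_{12}$ with strictly increasing non-empty traces.

\clm{1}{The traces in a long component~$D$ form a chain.}
For $i\le10$ and $k\in t(x_i)$, the set $N(k)\cap D$ induces a complete split graph, as in Lemma~\ref{l-strip}. So a row of~$D$ that sees a column of~$t(x_i)$ misses at most one of $x_i,\ldots,x_{12}$. Choose $z\in D$ with a minimal non-empty trace inside~$t(x_1)$, and let $s\in t(z)$.

Suppose that $v\in D$ has a non-empty trace and misses~$s$. By moving towards a top, we may assume that~$v$ has a neighbour $y\in D$ that sees~$s$. If~$v$ sees a column of~$t(x_8)$, then~$v$ and~$z$ have a common neighbour among $x_8,\ldots,x_{12}$. Otherwise~$y$ is above~$x_7$ and sees~$x_1$ or~$x_2$. In both cases~$v$ is incomparable with a row whose trace lies in~$t(x_2)$, and the two have a common neighbour~$y^*$ above~$x_7$.

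By~$(*)$ for the clique $t(y^*)\cup\{y^*\}$, the row~$v$ misses at most one column of $t(x_7)\setminus t(x_2)$. So it sees a column of~$t(x_4)$, and hence it sees~$x_4$ or~$x_5$. Then $t(v)\subseteq t(x_5)$, a contradiction.

Thus all non-empty traces in~$D$ contain~$s$. Two incomparable rows would have~$x_1$ or~$x_2$ as a common neighbour, and so would lie below it, contrary to~$(*)$.

\clm{2}{A long component~$D$ lies in a light set, and it has a trace that no other component has.}
Work with the clique $S=N(D)$, and let $U=V\setminus(D\cup S)$. Let $A=t(x)$ be a non-empty trace of~$D$ other than the largest three, and let $B=S\setminus A$. By~$(*)$, applied to the third largest trace, no row of~$U$ has trace~$A$. So, by~$(*)$ again, a row of~$U$ with a neighbour in~$A$ misses at most one column of~$B$.

Suppose that two such rows $z,z'$ miss different columns $h,h'\in B$. Their traces on~$A$ are disjoint, since a common neighbour $s\in A$ and a third column $b\in B$ would give $\cp{s,b,h,z'}{x,z}$. By~$(*)$, at most three columns of~$B$ can therefore be missed in this way. After removing them, Lemma~\ref{l-strip} applies to $(B,A,U)$ with~$q$ a top of~$D$. It also applies to $(A,B,D)$ with $q\in K\setminus S$. So some cheap set meets~$S$ exactly in~$A$. Now use Lemma~\ref{l-small}(e).

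\medskip
Suppose first that every independent set of rows has~$O(1)$ traces. By Claim~2 there are~$O(1)$ long components, and we may discard them. By Ramsey's theorem the remaining rows have~$O(1)$ traces, so~$K$ is small.

Otherwise, apply Lemma~\ref{l-ramsey} with $m=20$. The triangular outcome contradicts~$(*)$. So there are independent rows $r_1,\ldots,r_{20}$ and columns $s_1,\ldots,s_{20}$ as in one of the following cases.

\cse{1}{$r_i$ misses~$s_j$ if and only if $i=j$.}
Let $z,z'$ be adjacent vertices that see a column~$s$, where~$z'$ sees every~$s_j$ that~$z$ sees. Then at most two rows~$r_i$ see~$s$ and are anti-complete to $\{z,z'\}$. Indeed, suppose that $r_1,r_2,r_3$ do. The copy $\cp{s,s_1,z,z'}{r_1,r_2}$ shows that~$z$ misses~$s_1$, and likewise~$s_3$. But then we get $\cp{s,s_3,s_1,r_2}{z,r_1}$.

By~$(*)$, at most one column is missed by more than ten of the~$r_i$. Call the other columns {\em good}. If no two adjacent rows see a common good column, then each component has at most one row that sees a good column. These rows and the good columns induce a split graph. Lemmas~\ref{l-split} and~\ref{l-os} give a hierarchy of separable sets, so~$K$ is small.

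Otherwise some component~$D$ contains at least eight of the~$r_i$. We keep only these indices, and assume that they include~$1$ and~$2$. By~$(*)$, $I(D)$ is a single column~$w$, and every other column is missed by at most one~$r_i$. A row $z\notin D$ that sees~$w$ is anti-complete to~$N(D)$, by the first paragraph with $z'=w$. A row $z\notin D$ that misses~$w$ does not split~$t(r_i)$, because of $\cp{s,b,r_i,y}{z,w}$, where $s,b\in t(r_i)$ and~$y$ follows~$r_i$ on a path to a top. The sets~$t(r_1)$ and~$t(r_2)$ meet and cover~$N(D)$, so $D\cup N(D)$ has rank one. By Lemma~\ref{l-small}(d), $K$ is small.

\cse{2}{$r_i$ sees~$s_j$ if and only if $i=j$.}
Call a row {\em big} if it sees at least five of the~$s_j$. By~$(*)$, non-adjacent rows that are not big have equal or disjoint traces. A big row~$z$ sees at most one~$r_i$, since otherwise we get $\cp{z,s_1,s_3,s_4}{r_2,r_1}$ after renumbering. So, for at least three of the disjoint sets~$t(r_i)$, it misses at most one column outside that set. Hence it misses exactly one column.

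Let big rows $z,z'$ miss $h,h'$. Choose~$r_i$ anti-complete to $\{z,z',h,h'\}$, and $s_j\notin\{s_i,h,h'\}$. Then $h=h'$, because of $\cp{s_i,s_j,h,z'}{r_i,z}$, and~$z$ misses~$z'$, because of $\cp{s_i,s_j,z,z'}{r_i,h}$. So each component has at most one big row. We ignore~$h$, which changes ranks by at most one.

A {\em piece} is a component of the graph induced by the rows that are not big, and its {\em block} is the trace of its top. Blocks are equal or disjoint. If a big row~$z$ is adjacent to a piece whose block contains a column~$k$, then it has a neighbour~$x$ there that sees~$k$. It has no neighbour~$x'$ in a piece with a different block, because of $\cp{z,k,s_i,s_j}{x',x}$ with $s_i,s_j$ missed by~$x$ and~$x'$. So each component has at most one non-empty block.

Any union of blocks, together with their components, therefore has rank~$O(1)$. A block belonging to a single piece is small by Lemma~\ref{l-small}(d). No row splits a block belonging to several pieces, or the set of columns in no block. By Lemma~\ref{l-small}(c), $K$ is small.\qed

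\subsection{The Case $H=Q$}

We first dispose of large components by means of Lemma~\ref{l-strip}. We then decompose what remains, using sets similar to the bimodules of~\cite{FHMV}, and finish with a path argument in the manner of Gy\'arf\'as~\cite{Gy}. The following statements hold with respect to any clique.

\begin{enumerate}[(Q1)]
\item If incomparable rows $u,v$ miss~$k$, then no row~$z$ that sees~$k$ and misses~$u$ and~$v$ splits $t(u)\triangle t(v)$.
\item Let $a,b\in\Delta(x,y)$, and let $u,z$ be vertices anti-complete to $\{x,y\}$. If~$u$ sees~$a$ but not~$b$, and~$z$ sees both, then~$u$ sees~$z$. In particular, such a vertex~$u$ is complete to~$c(y)$.
\item If a row of a component~$D$ splits $\{a,b\}\subseteq N(D)$, then no two rows outside~$D$ are incomparable on $\{a,b\}$.
\item Suppose that some vertex~$w$ is anti-complete to a component~$D$ and complete to the trace of its top. Then on an induced path in~$D$ to a top, only the last two edges can have a non-empty difference.
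\end{enumerate}
If~(Q1) fails, then by symmetry~$z$ sees some $a\in t(u)\setminus t(v)$ and misses some $b\in t(v)\setminus t(u)$, giving $\cp{a,b,k}{u,v,z}$. For~(Q2), use $\cp{a,y,b}{u,x,z}$. For~(Q3), take an edge~$xy$ of~$D$ where~$y$ sees both columns and~$x$ sees only~$a$, say, and use $\cp{a,b,y}{u,v,x}$. For~(Q4), a subpath $z_0z_1z_2z_3$ with $s\in\Delta(z_0,z_1)$ gives $\cp{s,z_1,z_2}{w,z_0,z_3}$.

\begin{lemma}\label{l-large}
At most two components have more than~$\sqrt n$ vertices, and each of them lies in a light set.
\end{lemma}

\begin{proof}
Let~$D$ be such a component and~$D'$ its opposite. We work with the clique $S=N(D)=N(D')$, and put $M=M(D)$ and $M'=M(D')$. Two columns are in the same {\em class} if no row outside $D\cup D'$ splits them. By~(Q2), with~$z$ a top of~$D'$ or~$D$, the difference of an edge of~$D$ or~$D'$ lies in one class. By~(Q4), every co-trace in $D\cup D'$ meets at most two classes.

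Suppose that~$M$ and~$M'$ both meet six classes. Take six columns from different classes in each, and for each column a row of~$D$ or~$D'$, respectively, that misses it. As $36>12+12+6$, we find $x\in D$, $x'\in D'$ and columns $a\in c(x)\setminus c(x')$, $a'\in c(x')\setminus c(x)$ in different classes. A row outside $D\cup D'$ splitting $\{a,a'\}$ contradicts~(Q3). So one of the two sets, say~$M'$, meets at most five classes.

Suppose that~$M'$ is covered by~$O(1)$ sets, each split by no row of~$D$ or by no row of~$D'$. Then~$D'$ together with the sets of the first kind has rank~$O(1)$. This contradicts~\eqref{e-exp}, as $|D'|\ge|D|>\sqrt n$. Apply K\H{o}nig's theorem to the bipartite graph in which each column of~$M'$ joins its neighbourhood in~$D$ to its neighbourhood in~$D'$. We obtain any prescribed constant number of columns, each pair of which is split both by a row of~$D$ and by a row of~$D'$.

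By~(Q3), the traces of~$D$ on these columns form a chain, and so do those of~$D'$. This gives two linear orders of the columns. By~(Q4) and the Erd\H{o}s--Szekeres theorem, we can choose columns $a_1,\ldots,a_{11}$ on which the orders agree or are opposite, and which lie in the difference of one edge of~$D$ and of one edge of~$D'$. By~(Q2), two rows of~$D$, or of~$D'$, with different non-empty traces on these eleven columns are adjacent.

Let $x_i\in D$ see exactly $a_1,\ldots,a_i$ among them, with~$x_{11}$ a top. A row of~$D'$ splitting $\{a_2,a_3\}\subseteq\Delta(x_1,x_3)$ sees~$a_4$, so the orders are opposite. Let $x'_i\in D'$ see exactly $a_i,\ldots,a_{11}$, with~$x'_1$ a top. Each of the next four claims also holds with~$D$ and~$D'$ exchanged and the indices reversed.

\clm{1}{If $z\in D$ misses~$a_i$ and has a neighbour $y\in D$ that sees~$a_{i+1}$, then~$z$ sees~$x_i$.}
Otherwise we get $\cp{y,a_{i+1},a_i}{z,x'_{i+1},x_i}$.

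\clm{2}{For $i\le8$, the row~$x'_{i+3}$ is anti-complete to $M\cap t(x_i)$.}
Suppose that it sees $s\in M\cap t(x_i)$. On an induced path to a top from a row missing~$s$, let~$z$ be the last row missing~$s$ and let~$y$ follow it. Then~$z$ misses~$a_{i+1}$, as otherwise it would be adjacent to and incomparable with~$x_i$. If~$y$ misses~$a_{i+1}$, let~$y_2$ follow~$y$. We get $\cp{s,y,y_2}{x'_{i+3},z,v}$, where $v=a_{i+1}$ if~$y_2$ sees~$a_{i+1}$, and~$v$ follows~$y_2$ otherwise. So~$y$ sees~$a_{i+1}$. By Claim~1 we may assume that it misses~$a_{i+2}$, replacing it by~$x_{i+1}$ if necessary. Now~$x'_{i+3}$ splits $\Delta(z,y)$ and misses $a_{i+2}\in c(y)$, contrary to~(Q2).

\clm{3}{Two rows of~$D$ with different traces, both meeting~$M$, are adjacent. So the traces in~$D$ form a chain.}
The rows seeing~$a_2$ see~$x_1$, so they form a clique. Let~$z$ miss~$a_2$ and see $s\in M$, and let~$y$ see~$a_2$. Then $t(z)\subseteq t(y)$. Indeed, if~$z$ sees~$a_1$, the two rows are adjacent; if not, a column $k\in t(z)\setminus t(y)$ contradicts~(Q3) for~$D'$ and $\{k,a_1\}$ or $\{k,a_2\}$. By Claim~2, $s,a_2\in\Delta(x'_{11},x'_1)$, so~$z$ sees~$y$ by~(Q2). Finally, two non-adjacent rows $z,z'$ of this kind with $s\in t(z)\setminus t(z')$ would give $\cp{x_{11},a_{11},s}{z',x'_{11},z}$.

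\clm{4}{If $x\in D$ and $z\in D'$ both see $s\in M\cup M'$, then $c(x)\cap c(z)=\emptyset$.}
Suppose that both miss~$b$. By~(Q2), $x'_6$ is complete to~$c(x_6)$, so by symmetry we may assume that~$x'_6$ sees~$b$. Then~$z$ is below~$x'_6$. By the two versions of Claim~2, $x_3$ misses~$s$, so~$x$ is above~$x_3$. Now~$z$ splits $\{s,a_2\}\subseteq\Delta(x_1,x)$, so it sees~$b$ by~(Q2), a contradiction.

\medskip
By Claim~3, $M$ and~$M'$ are co-traces, so together they meet at most four classes. Let $x\in D$ be a row that is not a top and has a neighbour in~$M$. Put $A=t(x)\cap(M\cup M')$ and $B=c(x)$. By Claim~4, Lemma~\ref{l-strip} applies to $(B,A,D')$ with $q=x_{11}$ and $r=x$.

By Claim~3, the rows of~$D$ strictly above~$x$ form a clique~$Y$. Lemma~\ref{l-strip} applies to $(Y,A\cap M,D\setminus Y)$, with $q\in B$ complete to~$Y$ and $r=x'_1$. All neighbours of~$B$ in~$D$ lie in~$Y$, so combining the two cuts gives a cheap set that meets~$S$ exactly in~$A$. By Lemma~\ref{l-small}(e), $D$ lies in a light set.

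The set $D\cup D'\cup M\cup M'$ has rank~$O(1)$, so it omits at most~$\sqrt n$ vertices. The vertices of $K\setminus S$ are tops of~$D'$. Every neighbour of a top in~$D'$ sees~$x'_3$ if it sees~$a_2$, and otherwise sees~$x'_2$ by Claim~1. So $D'\setminus K$ is connected, and it is the only other component of $G-K$ that can have more than~$\sqrt n$ vertices.\qed
\end{proof}

Discard the light sets given by Lemma~\ref{l-large}. All components now have at most~$\sqrt n$ vertices, so any~$O(1)$ of them may be discarded. From now on we only discard whole components and columns, and~$K$ denotes the set of remaining columns. Statement~(Q4) applies to every component, with~$w$ taken from the original clique.

\clm{5}{We may assume that no row splits the difference of an edge in another component.}
Suppose that~$u$ splits $\Delta=\Delta(x,y)$ in this way, seeing~$a$ and missing~$b$. Discard the two components. By~(Q2), no remaining row sees both~$a$ and~$b$, and non-adjacent remaining rows have equal or disjoint traces on~$\Delta$.

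Suppose that~$u'$ and~$x'y'$ form another violation. Then $t(u')\cup t(y')=K$ by~(Q2), so these two traces partition~$\Delta$ into two non-empty parts. Both rows are complete to~$c(y)$ by~(Q2). They are complete to~$t(x)$ by~(Q3), applied to $\{s,a\}$ and $\{s,b\}$ for $s\in t(x)$. After we discard their components, no row splits either part of~$\Delta$, so we may discard~$\Delta$. In every further violation the splitting row was likewise complete to $K\setminus\Delta$, so no violation remains.

\clm{6}{If a row~$z$ of a component~$E$ misses $k\notin I(E)$, then some $y\in E$ above~$z$ sees~$k$, and every row outside~$E$ that misses~$k$ is anti-complete to $t(y)\setminus t(z)$.}
Let~$y$ be the first row seeing~$k$ on an induced path from~$z$ to a top, and let $u\notin E$ miss~$k$. By Claim~5, $u$ is anti-complete to the difference of the edge~$z_1y$ entering~$y$. By~(Q4), only the preceding edge~$z_0z_1$ can contribute further columns. If~$u$ saw $a\in\Delta(z_0,z_1)$, we would get $\cp{a,z_1,y}{u,z_0,k}$.

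\medskip
We call~$y$ the {\em $k$-lift} of~$z$. A row that sees~$k$ is its own $k$-lift. Claim~6 has two consequences.
\begin{itemize}
\item[(Q5)] If incomparable rows $u,v$ outside a component~$E$ miss $k\notin I(E)$, then no row of~$E$ splits $t(u)\triangle t(v)$.
\item[(Q6)] A row~$u$ outside a component~$E$ that is comparable with all rows of~$E$ does not lie strictly between two of them.
\end{itemize}
For~(Q5), apply~(Q1) to the $k$-lift. For~(Q6), if~$u$ lies strictly above~$z$ and strictly below~$z'$, take $k\in t(z')\setminus t(u)$. The $k$-lift of~$z$ is incomparable with~$u$.

A union~$U$ of components is {\em closed} if no row outside~$U$ splits~$Z(U)$. Then $U\cup Z(U)$ is cheap, and it is heavy when~$U$ contains all rows. Choose a closed set~$U$ with $U\cup Z(U)$ heavy and~$Z(U)$ minimal, and discard everything else. Now~$Z(U')$ is small for every closed set~$U'$ with $Z(U')\ne K$.

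Two components are {\em linked} if a row of one is incomparable with a row of the other. For a column~$k$, a {\em $k$-group} is the union of a maximal set of components that are anti-complete to~$k$ and connected by links.

\clm{7}{A $k$-group~$\Gamma$ with at least two components is closed. Hence~$Z(\Gamma)$ is small.}
Let~$z$ lie in a component~$F$ outside~$\Gamma$. If $k\in I(F)$, then~$z$ is comparable with all rows of~$\Gamma$. Two incomparable rows of~$\Gamma$ are then both strictly above or both strictly below~$z$. By~(Q6) and connectivity, all of~$\Gamma$ is above~$z$ or all of it is below~$z$. So~$z$ does not split~$Z(\Gamma)$.

Now let $k\notin I(F)$, and suppose that~$z$ splits~$Z(\Gamma)$ into parts~$P$ and~$P'$. By~(Q5), incomparable rows of~$\Gamma$ differ on only one part. Suppose that incomparable rows $u\in D$ and $v\in E$, in different components, differ on~$P$. Then all rows of~$D$ agree with~$u$ on~$P'$. Indeed, let $x\in D$ differ from~$u$ at $b\in P'$. If~$u$ misses~$b$, take the $b$-lift of~$u$. Otherwise take the $a$-lift of~$x$ for some $a\in t(u)\setminus t(v)$. The lift is incomparable with~$v$ and differs from it on both parts, a contradiction.

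So all rows of $D\cup E$ agree on~$P'$. Suppose that~$E$ also has a link, to a row~$w$, in which the two rows differ on~$P'$. Then~$w$ agrees with~$v$ on~$P$, so~$u$ and~$w$ are incomparable and differ on both parts. Hence all links differ on~$P$, and all rows of~$\Gamma$ agree on~$P'$. This contradicts $P'\subseteq Z(\Gamma)$.

\medskip
A component~$F$ is {\em full} if $I(F)=\emptyset$. It is {\em forked} if two of its rows are incomparable on a pair of columns that some row outside~$F$ splits.

\clm{8}{At most one full component is forked.}
Let full components $F,F'$ be forked on $\{a,b\}$ and $\{a',b'\}$. No row of~$F'$ splits $\{a,b\}$, by~(Q3). By Claim~5, $F'$ is then complete to $\{a,b\}$. Likewise, $F$ is complete to $\{a',b'\}$. The outside row splitting $\{a,b\}$ is thus not in~$F'$. It splits $\{a,a'\}$ or $\{b,a'\}$, contrary to~(Q3) for~$F$ or~$F'$.

\medskip
Discard this component, if it exists. Call $Z\subseteq K$ {\em admissible} if every row~$x$ that splits~$Z$, in a component~$E$ say, either has $M(E)\subseteq Z$ or is {\em exceptional}. Exceptional means that $I(E)\cap Z=\emptyset$ and that~$x$ misses a column seen by some component anti-complete to~$Z$.

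\clm{9}{The exceptional rows lie in one component or all have the same trace on~$Z$. Hence admissible sets are separable.}
Otherwise there are exceptional rows $x\in E$ and $x'\in E'$, with $E\ne E'$, and a column $a\in Z$ missed by~$x$ and seen by~$x'$. Let~$x'$ miss $a'\in Z$. Let~$d$ be a row, in a component anti-complete to~$Z$, that sees some $b\in c(x)$. The $a'$-lift of~$x$ sees~$a'$ and still misses~$a$ and~$b$. By~(Q5) for this lift, $d$ and $k=a$, no row of~$E'$ splits $\{a',b\}$. But~$x'$ and its $a'$-lift differ at~$a'$ and agree at~$b$, a contradiction. So~$Z$, together with the components having $M(E)\subseteq Z$, is cheap.

\medskip
The set~$K$ is admissible. Let~$Z$ be a minimal admissible set that is not small. Let~$\mathcal U$ be the set of components~$E$ that have $M(E)\subseteq Z$ and contain a row splitting~$Z$. Any other component with $I(E)\cap Z\ne\emptyset$ is anti-complete to~$Z$, so it is not linked to a member of~$\mathcal U$. Thus a group containing a member of~$\mathcal U$ consists of members of~$\mathcal U$.

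Let~$\Gamma$ range over these groups and the full members of~$\mathcal U$. For each inclusion-maximal set~$M(\Gamma)$, fix an inclusion-maximal~$\Gamma$ giving this set, and call it a {\em cluster}. By maximality, clusters have the following property.
\begin{itemize}
\item[$(**)$] If~$E$ is a component outside a cluster~$\Gamma$ and $I(E)\cap I(\Gamma)\ne\emptyset$, then every row of~$E$ is comparable with every row of~$\Gamma$.
\end{itemize}

\clm{10}{Let~$\Gamma$ be a cluster.
\begin{enumerate}[(a)]
\item If a row outside~$\Gamma$ splits $\{a,b\}\subseteq M(\Gamma)$, then some row of~$\Gamma$ misses both~$a$ and~$b$.
\item $M(\Gamma)$ is small.
\item Every other cluster~$\Gamma'$ satisfies $\Gamma\cap\Gamma'=\emptyset$ and $I(\Gamma)\cap I(\Gamma')=\emptyset$.
\end{enumerate}}
If~$\Gamma$ has several components, then~(a) and the smallness of~$Z(\Gamma)$ follow from Claim~7. If it is a single component, then it is not forked, by Claim~8, (Q5) and~$(**)$. This gives~(a). Moreover, if three columns of~$Z(\Gamma)$ were pairwise split by outside rows, then one row of~$\Gamma$ would miss all three. By~(Q4), two of them would lie in the difference of one edge, contrary to Claim~5. So~$Z(\Gamma)$ is a union of two sets that only rows of~$\Gamma$ split, and hence it is small.

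Since $I(\Gamma)\subsetneq Z$, statement~(b) follows once we show that~$I(\Gamma)$ is admissible. Let $x\in E$ split~$I(\Gamma)$, and suppose that $x'\in E$ misses a column $b\notin I(\Gamma)$. Let $d\in\Gamma$ see~$b$. If~$I(E)$ met~$I(\Gamma)$, then by~$(**)$ the row~$d$ would lie strictly between~$x'$ and~$x$, contrary to~(Q6). So~$x$ is exceptional unless $c(x)\subseteq I(\Gamma)$. In that case~$E$ is full. For $a\in c(x)$, the row~$x$ and the $a$-lift of~$x'$ are incomparable on $\{a,b\}$, and~$d$ splits this pair. So~$E$ is forked, which we have excluded.

For~(c), take $a\in M(\Gamma)\setminus M(\Gamma')$ and $a'\in M(\Gamma')\setminus M(\Gamma)$. Suppose that the clusters share a component. Then both are groups with several components, and $a'\in Z(\Gamma')$. If~$\Gamma$ is a $k$-group, then $k\in Z(\Gamma')$, since $k\in I(\Gamma')$ would give $\Gamma'\subseteq\Gamma$. A row of~$\Gamma$ missing~$a$ lies outside~$\Gamma'$ and splits $\{k,a'\}$, contrary to Claim~7. So the clusters are disjoint. A row of~$\Gamma$ missing~$a$ is incomparable with a row of~$\Gamma'$ missing~$a'$, so~$(**)$ completes the proof of the claim.

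\medskip
Let~$P$ be a union of at most four sets~$M(\Gamma)$, where the~$\Gamma$ are clusters. Consider the hypergraph on $Z\setminus P$ with an edge $M(\Gamma)\setminus P$ for each cluster~$\Gamma$. Once a light set containing~$P$ is set aside, every union~$Y$ of connected parts of this hypergraph is separable: add to~$Y$ the members~$E$ of~$\mathcal U$ with $M(E)\cap Y\ne\emptyset$, and use Claim~9. By Lemma~\ref{l-small}, exactly one connected part is not small.

Let~$C_0$ be this part for $P=\emptyset$, and choose a cluster~$\Gamma_1$ with $M(\Gamma_1)\cap C_0\ne\emptyset$. Given $\Gamma_1,\ldots,\Gamma_i$ with $i\le4$, let~$C_i$ be the part for $P=M(\Gamma_1)\cup\cdots\cup M(\Gamma_i)$. Then $C_i\subsetneq C_{i-1}$. As~$C_{i-1}$ is connected, there is a cluster~$\Gamma_{i+1}$ such that~$M(\Gamma_{i+1})$ meets~$C_i$ and contains a column $a_i\in C_{i-1}\setminus C_i$. The clusters are distinct, and
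\[
a_i\in M(\Gamma_i)\cap M(\Gamma_{i+1}),\qquad a_i\notin M(\Gamma_j)\ \text{ for } j<i.
\]

\clm{11}{Let $i\le2$, and let $\Gamma\notin\{\Gamma_i,\Gamma_{i+1}\}$ be a cluster with $a_{i+1},a_{i+2}\in M(\Gamma)$. Then $a_i\in I(\Gamma)$.}
Take $u\in\Gamma_i$ missing~$a_i$. It sees~$a_{i+1}$ and~$a_{i+2}$. By Claim~10(a), some $v\in\Gamma_{i+1}$ misses~$a_i$ and~$a_{i+1}$. It sees~$a_{i+2}$, so in turn some $z\in\Gamma$ misses~$a_{i+1}$ and~$a_{i+2}$.

Suppose that $a_i\notin I(\Gamma)$. Then we can choose~$z$ to see~$a_i$. If~$\Gamma$ is one component, take the $a_i$-lift. If it has several and $a_i\in Z(\Gamma)$, then $a_{i+1},a_{i+2}\in I(\Gamma)$ by Claim~7, so any row of~$\Gamma$ seeing~$a_i$ will do. Now~$v$ and~$z$ are incomparable and miss~$a_{i+1}$, while~$u$ sees~$a_{i+1}$ and splits $\{a_i,a_{i+2}\}$. This contradicts~(Q1).

\medskip
Claim~11 gives $a_1\in I(\Gamma_3)$ and $a_2\in I(\Gamma_4)$. Thus $a_2,a_3\in M(\Gamma_4)$, and the claim also gives $a_1\in I(\Gamma_4)$. This contradicts Claim~10(c) and completes the proof of Theorem~\ref{t-upper}.\qed

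\section{The Classification}\label{s-class}

We begin with the two cases left open in~\cite{BDHP}. A single construction handles both.

\begin{lemma}\label{l-grid}
There are chordal graphs on $m^2+m$ vertices that contain neither~$F_1$ nor~$F_2$ as an induced subgraph and have clique-width $\Omega(m)$.
\end{lemma}

\begin{proof}
Take a clique $k_1,\ldots,k_m$ and~$m$ disjoint copies of a path $v_1\cdots v_m$. In each copy, join~$v_i$ to $k_1,\ldots,k_i$. Deleting each path in order removes only simplicial vertices, so the graph is chordal.

Consider an induced bull with path $u,a,b,w$ and triangle~$abz$. The traces on the clique are nested, so~$a$ and~$b$ are not both in the clique. If $a=v_i$ and $b=v_{i+1}$, then $z=k_j$ with $j\le i$ and $w\in\{v_{i+2},k_{i+1}\}$, so~$z$ sees~$w$, which is impossible. By symmetry, $a=v_i$ and~$b$ is in the clique. This forces $u=v_{i-1}$, $b=k_i$ and $z=v_{i+1}$. So the triangle of a bull is determined by any two of its vertices. Both~$F_1$ and~$F_2$ contain two bulls whose triangles share exactly two vertices, so neither occurs.

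Let~$m$ be large, and take a cut as in Lemma~\ref{l-os}. If at least~$m/4$ paths meet both sides, then one crossing edge from each gives an identity submatrix. Otherwise each side contains a whole path. One side contains at least half of the clique, which forms a triangular submatrix with a path on the other side. In both cases the rank is at least~$m/4$.\qed
\end{proof}

For the linear bounds we encode expanders. Let~$R$ be a simple cubic bipartite graph with sides $A=\{a_1,\ldots,a_N\}$ and $B=\{b_1,\ldots,b_N\}$, whose edge expansion is bounded below by a positive constant. Such graphs exist for all large~$N$; see~\cite{HLW}. Let~$P$ contain a vertex~$p_e$ for each edge $e=a_ib_j$. A {\em join of type} $=$, $\ne$ or~$\le$ from~$P$ to~$A$ makes~$p_e$ adjacent to~$a_l$ exactly when $l=i$, $l\ne i$ or $l\le i$, respectively. Joins to~$B$ are defined in the same way, using~$j$. We define seven graphs.

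\begin{center}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{cccc}
graph & cliques & join to $A$ & join to $B$\\\hline
$G_1$ & $A\cup B$ & $=$ & $=$\\
$G_2$ & $A\cup B$ & $\ne$ & $\ne$\\
$G_3$ & $A\cup B$ & $\le$ & $=$\\
$G_4$ & $P$ & $=$ & $=$\\
$G_5$ & $A$, $B$, $P$ & $\le$ & $\le$\\
$G_6$ & $A\cup B$ & $\le$ & $\le$\\
$G_7$ & $A\cup B$ & $\ne$ & $=$
\end{tabular}
\end{center}

In~$G_6$ and~$G_7$, the join to~$B$ is made from a second copy~$P'$ of~$P$. In these two graphs we also add the edges~$p_ep'_e$ and make~$P$ complete to~$B$. There are no other edges.

These graphs are sparse versions of the crossing patterns of Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT}. The graph~$G_5$ is modelled on a construction of Brandst\"adt, Engelfriet, Le and Lozin~\cite{BELL}, and~$G_3$ on the quasi-chain graphs studied in~\cite{AALM}.

\begin{lemma}\label{l-linear}
Each~$G_i$ is chordal, has~$O(N)$ vertices and has clique-width $\Omega(N)$. Moreover, $G_6$ is $\overline Q$-free and~$G_7$ is $T(1,1,1,2)$-free.
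\end{lemma}

\begin{proof}
The first four graphs are split. In~$G_5$, deleting~$A$ and~$B$ in order of decreasing index removes only simplicial vertices. In~$G_6$ and~$G_7$, so does deleting~$P'$ and then~$P$.

The vertex set of~$G_i$ is that of~$R$ with every edge subdivided once or twice. This subdivision is an expander of maximum degree three, so a cut as in Lemma~\ref{l-os} is crossed by a matching of $\Omega(N)$ of its edges. We may assume that all these edges run between the same two of the sets $A,B,P,P'$ and cross the cut in the same direction. In~$G_i$, their ends give an identity matrix, the complement of one, or a triangular matrix. Each has rank $\Omega(N)$.

The graph~$\overline Q$ consists of a triangle~$abc$ and three independent vertices with neighbourhoods $\{a\}$, $\{a,b\}$ and $\{b,c\}$. In~$G_6$, the neighbourhood of a vertex of $P\cup P'$ is a clique plus at most one vertex. So a copy of~$\overline Q$ has $a,b\in A\cup B$, and it yields two incomparable traces on this clique. But all such traces are nested.

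In a copy of $T(1,1,1,2)$ in~$G_7$, the clique of size five has no vertex in~$P'$ and at most one in~$P$. Each of the other two vertices then misses two vertices of $A\cup B$, so it lies in~$P'$. Its two neighbours both belong to the clique, which therefore has two vertices in~$P$, a contradiction.\qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t-main}.}
By Lemma~\ref{l-linear}, $f_H(n)=\Theta(n)$ unless, for each $i\le7$, some graph~$G_i$ contains~$H$ as an induced subgraph. Suppose that~$H$ has this property and is not complete. We show that it is an induced subgraph of $\overline{K_{1,3}+2P_1}$, $F_1$, $F_2$, $F_3$, $Q$ or~$W$.

The graph~$H$ is split. Take a split partition $(K,J)$ in which~$K$ is a maximum clique. Up to exchanging two vertices with the same neighbourhood, any other split partition is $(K\setminus\{v\},J\cup\{v\})$ for some $v\in K$ anti-complete to~$J$. Put $K_0=K\setminus\{v\}$ if such a vertex exists, and $K_0=K$ otherwise. The graphs $G_1,\ldots,G_5$ give the following conditions, in this order.
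\begin{enumerate}[(1)]
\item Each vertex of~$J$ has at most two neighbours. Neighbourhoods of size two are distinct, and no three of them form a triangle.
\item The same holds for the non-neighbourhoods in~$K_0$.
\item No two vertices of~$J$ have disjoint neighbourhoods of size two.
\item Each vertex of~$K$ has at most two neighbours in~$J$.
\item $H$ has no independent set of size four.
\end{enumerate}

\cse{1}{$|J|=1$.}
The vertex of~$J$ has at most two neighbours and at most three non-neighbours. So $H\ssi\overline{K_{1,3}+2P_1}$.

\cse{2}{$|J|=2$.}
Write $H=T(p,q,r,s)$ with $q\le r$. Then $p,q\le1$ and $r,s\le2$. If $r=2$, then $p=0$ and $s\le1$, so $H\ssi F_2$. Otherwise~$H$ is a proper induced subgraph of $T(1,1,1,2)$, by Lemma~\ref{l-linear}. So $p=0$, $q=0$ or $s\le1$, and~$H$ is an induced subgraph of $F_1$, $F_3$ or~$W$, respectively.

\cse{3}{$|J|=3$.}
By~(5), the three neighbourhoods cover~$K$, so $K_0=K$ and $2\le|K|\le4$. If $|K|=4$, they are distinct, pairwise intersecting pairs that cover four vertices. They then have a common vertex, contrary to~(4). If $|K|=3$, they are distinct singletons and pairs, not all of the same size. One singleton and two pairs violate~(4) or give~$\overline Q$, which Lemma~\ref{l-linear} excludes. Two singletons and a pair give~$Q$. If $|K|=2$, then~$H$ is $P_1+P_4$ or the chair, and both are induced subgraphs of~$Q$.

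\medskip
As noted in~\cite[Section~4]{BDHP}, part~(i) covers all proper induced subgraphs of~$F_1$ and~$F_2$, and all claw-free induced subgraphs of $F_3$, $Q$ and~$W$. The proper induced subgraphs of the last three graphs that contain a claw are the claw, chair, dart and cricket. So every~$H$ outside~(i) and~(ii) has $f_H(n)=\Theta(n)$. For the nine graphs in~(ii), Theorem~\ref{t-upper} gives the upper bound, and Lemmas~\ref{l-gr} and~\ref{l-grid} give the lower bound.\qed

\section{Concluding Remarks}\label{s-con}

Theorem~\ref{t-main} shows that the list of bounded cases in~\cite{BDHP} is complete, and that only two other rates of growth occur. The expressions built in Lemma~\ref{l-convert} add one vertex at a time, so parts~(ii) and~(iii) also hold for linear clique-width. We close with two questions.

\medskip\noindent
{\em 1. Can expressions with $O(\sqrt n)$ labels be found in polynomial time for the classes in Theorem~\ref{t-upper}?}

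\noindent
Our proof argues by contradiction, and we have made no attempt to optimize its constants.

\medskip\noindent
{\em 2. Which rates of growth occur for $H$-free split graphs and $H$-free bipartite graphs?}

\noindent
The graphs $G_5$, $G_6$ and~$G_7$ are not split, so further graphs~$H$ would have to be examined.

\end{document}
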